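\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\dd{\mathfrak{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{The Maxwell-Boltzmann approximation for weak solutions, globally in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Maxwell-Boltzmann relation for electrons in the limit of a small mass ratio $\eps^2$, for every renormalized solution with bounded energy and entropy. No regularity, decay or smallness is assumed, and the collision frequency may lie anywhere in the range $\eps\ll\eta\ll\eps^{-1}$. When the electrons start at equilibrium, we also show that no energy is lost, so that the ions follow the reduced problem of Bardos, Golse, Nguyen and Sentis for all time. For other data, the error on the temperature is at most proportional to the initial excess of entropy.
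\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The physical question}

The electrons of a plasma are much lighter than its ions. In models for the motion of ions, they are therefore usually replaced by a thermal bath of density $e^{\beta\phi}$, where $\phi$ is the electric potential and $\beta$ the inverse temperature. This is the \emph{Maxwell-Boltzmann relation}. For fixed $\beta$, the resulting Vlasov-Poisson system is well understood; see \cite{CI,GI}.

Bardos, Golse, Nguyen and Sentis \cite{BGNS} derived the relation from a kinetic model with collisions between electrons, and found that $\beta$ is a function of time fixed by the total energy. Their derivation \cite[Proposition 1.1]{BGNS} is formal in the following sense. It concerns smooth solutions which are assumed to converge and to satisfy
\begin{equation}\label{decay}
f_-(t,x,v)\le Ce^{-|v|^s}\qquad (s>0)
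\end{equation}
uniformly in time and in the mass ratio. The obstacle that they point out is that weak solutions of the Boltzmann equation are not known to conserve energy.

The closest later work is that of Flynn and Guo \cite{FG} on the periodic Vlasov-Poisson-Landau system. They obtain rates, and they include collisions with ions, which are absent here. Their theorem holds on a short time interval, for Sobolev solutions whose electrons are close to equilibrium, and for a collision frequency of order one. Large data have been treated for linear Fokker-Planck collisions \cite{BDo,Herda}, where the temperature is prescribed by the operator and the problem of identifying it does not arise.

\emph{Our purpose is to justify the approximation in the model of \cite{BGNS} for weak solutions, for large data and for all time.}

\subsection{The scaled system}

Let $d=2$ or $3$, and write $\la\cdot\ra$ for the integral in $v\in\RR^d$. The domain $\Omega$ is either a flat torus or a smooth bounded connected open set that is not axisymmetric. The latter condition means that no nonzero affine vector field with antisymmetric linear part is tangent to $\partial\Omega$. Let $\eps^2$ be the mass ratio and $\eta>0$ the collision frequency. With unit Debye length, the system of \cite{BGNS} is
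\begin{align}
\eps\partial_tf_-+v\cdot\nabla_xf_-+\nabla\phi\cdot\nabla_vf_-&=\eta Q(f_-),\label{elec}\\
\partial_tf_++v\cdot\nabla_xf_+-\nabla\phi\cdot\nabla_vf_+&=0,\label{ion}\\
-\Delta\phi&=\la f_+\ra-\la f_-\ra.\label{poisson}
\end{align}
On $\partial\Omega$, particles are reflected specularly and all potentials satisfy the Neumann condition. Our main operator is that of Boltzmann,
\[
Q(f)=\iint B(v-v_*,\sigma)(f'f'_*-ff_*)\,d\sigma dv_*,\qquad v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
\]
The kernel $B(z,\sigma)$ depends only on $|z|$ and $z\cdot\sigma$, is positive almost everywhere, and satisfies
\begin{equation}\label{kernel}
\int_{|v|\le R}\int B(v-v_*,\sigma)\,d\sigma dv\le C_R(1+|v_*|^2)\qquad\text{for all }R.
\end{equation}
This covers hard spheres and the usual hard and soft potentials with cutoff. For $d=3$ we also allow the Landau-Coulomb operator
\[
Q(f)=\nabla_v\cdot\int a(v-v_*)(f_*\nabla f-f\nabla f_*)\,dv_*,\qquad a(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big).
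\]
In the Landau case we consider only positive smooth solutions that decay rapidly in $v$, but require no uniformity of these properties. The entropy dissipation $D(f)=-\la Q(f)\log f\ra\ge0$ is understood in its usual symmetrized form.

The relevant small parameter is
\begin{equation}\label{kappa}
\kappa=\frac\eps\eta+\eps\eta\ \ge\ 2\eps .
\end{equation}
Thus $\kappa\to0$ means $\eps\ll\eta\ll\eps^{-1}$. The range considered in \cite{BGNS} is $\eps\ll\eta\lesssim1$.

\subsection{Energy, entropy and weak solutions}

Set
\[
K(f)=\iint\frac{|v|^2}2f,\qquad H(f)=\iint f\log f,\qquad \cE=K(f_-)+K(f_+)+\frac12\|\nabla\phi\|_2^2 .
\]
We call a $C^1$ function $\zeta(t,x,v)$ \emph{admissible} if it has compact support in $[0,\infty)\times\overline\Omega\times\RR^d$ and is invariant under the specular reflection of $v$ when $x\in\partial\Omega$. Let $\cG$ be the set of smooth functions on $[0,\infty)$ that are eventually constant. The constants $m_0,A>0$ are fixed throughout.

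\begin{definition}\label{def-sol}
A \emph{solution} is a triple $(f_-,f_+,\phi)$ with $f_-\ge0$, $0\le f_+\le A$ and $\phi\in L^\infty(0,\infty;H^1)$, whose initial data have masses $m_0$ and satisfy $\cE(0)\le A$, $H(f_-(0))\le A$, and such that:
\begin{itemize}
\item[(a)] equation \eqref{ion} holds, with its initial datum, against admissible test functions;
\item[(b)] for every $\Gamma\in\cG$, the equation
\[
(\eps\partial_t+v\cdot\nabla_x+\nabla\phi\cdot\nabla_v)\Gamma(f_-)=\eta\,\Gamma'(f_-)Q(f_-)
\]
holds against admissible test functions vanishing near $t=0$;
\item[(c)] for almost every $t$, $f_-(t)$ has mass $m_0$, equation \eqref{poisson} holds against $C^1(\overline\Omega)$, and
\begin{equation}\label{ineq}
\cE(t)\le\cE(0),\qquad H(f_-(t))+\frac\eta\eps\int_0^t\!\!\int_\Omega D(f_-)\le H(f_-(0)).
\end{equation}
\end{itemize}
\end{definition}

This is the notion of DiPerna and Lions \cite{DL}, whose global existence theory was extended to the Vlasov-Poisson-Boltzmann system by Lions \cite{Lions} and Mischler \cite{Mischler}. Those constructions are written for one species. We do not repeat them for two, and no proof below depends on them: our results apply to every solution, however it was obtained, and in particular to classical ones.

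We record some standard consequences of the definition. Comparison with a Maxwellian gives $H(f)\ge-C-\frac{dm_0}2\log K(f)$ for $f$ of mass $m_0$. Hence $K(f_-)\ge c_A>0$, the integral $\iint f_-|\log f_-|$ is bounded, and
\begin{equation}\label{diss}
\int_0^\infty\!\!\int_\Omega D(f_-)\le C\eps/\eta .
\end{equation}
We take $f_+$ weakly-$*$ continuous in time, and put $\rho=\la f_+\ra$, $j=\la vf_+\ra$ and $p=\frac{d+2}d$. By interpolation,
\begin{equation}\label{interp}
\|\rho(t)\|_p+\|\la|v|f_+(t)\ra\|_{(d+2)/(d+1)}\le C_A .
\end{equation}
Test \eqref{ion} with $\alpha(x)\chi_R(v)$, where $\chi_R=\chi(|v|/R)$ is a cutoff. The force term is $O(R^{d/2-2})$ by the Cauchy-Schwarz inequality, so
\begin{equation}\label{mass}
\int\alpha\,(\rho(t)-\rho(s))\,dx=\int_s^t\!\!\int j\cdot\nabla\alpha,\qquad\alpha\in C^1(\overline\Omega).
\end{equation}
Thus $\rho(t)$ stays in the set $\cP$ of nonnegative functions with mass $m_0$ and $L^p$ norm at most $C_A$. We give $\cP$ the weak topology, which makes it a compact metric space.

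\subsection{Rigorous Maxwell-Boltzmann approximation}

For $\rho\in\cP$, $\beta>0$ and $u\in\RR^d$, define $\Phi=\Phi[\rho,\beta]$ and the associated Maxwellian by
\begin{equation}\label{PB}
-\Delta\Phi+e^{\beta\Phi}=\rho,\qquad M[\rho,\beta,u]=\Big(\frac\beta{2\pi}\Big)^{d/2}e^{\beta\Phi-\beta|v-u|^2/2}.
\end{equation}
We omit $u$ when it is zero. The energy and entropy of this equilibrium are
\[
U(\rho,\beta)=\frac{dm_0}{2\beta}+\frac12\|\nabla\Phi[\rho,\beta]\|_2^2,\qquad S(\rho,\beta)=H(M[\rho,\beta]).
\]
We measure the distance from a solution to equilibrium by
\[
\dd(t;\beta,u)=\|f_-(t)-M[\rho(t),\beta,u]\|_1+\|\nabla\phi(t)-\nabla\Phi[\rho(t),\beta]\|_1+\|u\cdot\nabla\Phi[\rho(t),\beta]\|_1 .
\]
Let $\cK$ be the compact set of pairs $(\beta,u)$ with $c_A\le\frac{dm_0}{2\beta}\le A-\frac{m_0}2|u|^2$, and with $u=0$ if $\Omega$ has a boundary. Our first result holds for all data.

\begin{theorem}[Maxwell-Boltzmann relation]\label{thm-MB}
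To each solution one can attach a step function $(\beta_\eps,u_\eps):(0,\infty)\to\cK$ with the following property. For every $\gamma>0$ there is $C_\gamma$, depending only on $\gamma,\Omega,Q,m_0,A$, such that
\[
\int_{t_1}^{t_2}\dd(t;\beta_\eps(t),u_\eps(t))\,dt\le\gamma\,(t_2-t_1)+C_\gamma\,\kappa
\]
for all $0\le t_1<t_2<\infty$, all $\eta>0$ and all $\eps\le1/C_\gamma$.
\end{theorem}

In particular, as $\kappa\to0$, the difference $\la f_-\ra-e^{\beta_\eps\phi}$ tends to zero in measure on bounded time intervals, once the additive constant in $\phi$ is suitably chosen. It remains to identify $\beta_\eps$. The reduced ions problem of \cite{BGNS} is
\begin{equation}\label{reduced}
\begin{gathered}
\partial_tf+v\cdot\nabla_xf-\nabla\Phi[\rho(t),\beta(t)]\cdot\nabla_vf=0,\qquad\rho=\la f\ra,\\
K(f(t))+U(\rho(t),\beta(t))=\cE_0 .
\end{gathered}
\end{equation}
By a weak solution we mean a pair with $f\ge0$ bounded and $\beta,1/\beta$ locally bounded, which satisfies the first line against admissible test functions and the second for almost every $t$.

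Consider a sequence of solutions $(f_-^\eps,f_+^\eps,\phi^\eps)$ such that
\begin{equation}\label{sequence}
\kappa\to0,\qquad f_+^\eps(0)=f_0,\qquad\cE^\eps(0)\to\cE_0 .
\end{equation}
Let $\rho_0=\la f_0\ra$. Since $\cE_0\ge K(f_0)+c_A$, Lemma \ref{lem-eq} below defines $\beta_0$ and $H_*$ through
\[
K(f_0)+U(\rho_0,\beta_0)=\cE_0,\qquad H_*=S(\rho_0,\beta_0).
\]
We write $H(f|M)=\iint f\log(f/M)$ for the relative entropy.

\begin{theorem}[Convergence to the reduced problem]\label{thm-limit}
Assume \eqref{sequence}, and let $\delta\ge0$ and $t_\eps\to0$ be such that
\begin{equation}\label{gap}
\limsup_{\eps\to0}\ \esssup_{t\ge t_\eps}H(f_-^\eps(t))\le H_*+\delta .
\end{equation}
Along a subsequence, $f_+^\eps(t)$ converges weakly-$*$ to some $f(t)$, locally uniformly in $t\ge0$. Put $\rho=\la f\ra$ and define $\beta(t)$ by $S(\rho(t),\beta(t))=H_*$. Then, for every $T>0$:
\begin{itemize}
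\item[(i)] for almost every $t\in(0,T)$,
\[
\limsup_{\eps\to0}\big(|\beta_\eps(t)-\beta(t)|+|u_\eps(t)|^2\big)\le C_T\,\delta ;
\]
\item[(ii)] if $\delta=0$, then $(f,\beta)$ is a global weak solution of \eqref{reduced}, and
\[
\esssup_{t_\eps\le t\le T}\Big(H\big(f_-^\eps\,\big|\,M[\rho,\beta]\big)+\|\nabla\phi^\eps-\nabla\Phi[\rho,\beta]\|_2^2+|K(f_+^\eps)-K(f)|\Big)\to0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
By \eqref{ineq}, condition \eqref{gap} always holds with $t_\eps=0$ and $\delta=(\limsup H(f_-^\eps(0))-H_*)_+$. So $\delta=0$ whenever the electrons start at equilibrium, $f_-^\eps(0)=M[\rho_0,\beta_0]$, or have asymptotically the same energy and entropy as this state. In that case (ii) requires nothing of the solutions at positive times. The ion datum is any bounded function of finite energy, and it may contain vacuum.
\end{remark}

For other data, the decay hypothesis of \cite{BGNS} is needed only during an initial layer.

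\begin{corollary}\label{cor-layer}
Assume \eqref{sequence}, that $\cE^\eps$ is conserved and that $H(f_-^\eps)$ is nonincreasing, as is the case for classical solutions. Suppose that \eqref{decay} holds uniformly on intervals $[0,t_\eps]$, with $t_\eps\to0$ and $t_\eps/\kappa\to\infty$. On the torus, suppose also that $u\cdot\nabla\rho_0\not\equiv0$ for every $u\ne0$. Then \eqref{gap} holds with $\delta=0$.
\end{corollary}

The last result removes the assumption on $\nabla_vf$ from the periodic case of \cite[Theorem 3.3]{BGNS}.

\begin{theorem}[Uniqueness]\label{thm-unique}
Let $f_0$ have compact support in $v$. Then every weak solution of \eqref{reduced} has compact support in $v$, locally uniformly in time. On the torus there is at most one weak solution, so that the whole sequence converges in Theorem \ref{thm-limit}(ii).
\end{theorem}

The proof of Theorem \ref{thm-MB} follows the compactness approach to long time behavior \cite{De,DD,Lions}. Its main step is a classification of local Maxwellian solutions with merely measurable parameters, obtained by rescaling to large velocities. Theorem \ref{thm-limit} bypasses the conservation of energy. The two inequalities in \eqref{ineq} bound the temperature from opposite sides, and the work done on the ions forces the two bounds to agree. We do not prove that $\delta=0$ for arbitrary data away from equilibrium; see Section \ref{sec-concl}.

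\section{The electrons over a frozen ion density}

\subsection{Equilibria and their temperature}

The monotonicity of $U$ below comes from \cite[Theorem 2.4]{BGNS}, and the left side of \eqref{free} is a multiple of the Arnold functional of \cite[Section 2.2]{BGNS}. We need both for rougher densities.

\begin{lemma}\label{lem-eq}
For $\rho\in\cP$ and $\beta>0$, the first equation in \eqref{PB} has a unique solution $\Phi\in H^1$ with $e^{\beta\Phi}\in L^1$. Let $J\subset(0,\infty)$ be a compact interval.
\begin{itemize}
\item[(a)] The map $(\rho,\beta)\mapsto\Phi$ is continuous from $\cP\times J$ to $H^1\cap C(\overline\Omega)$, and $\|\nabla\partial_\beta\Phi\|_\infty\le C_J$.
\item[(b)] Let $g\ge0$ have mass $m_0$, finite energy and finite entropy, and let $\varphi\in H^1$ solve $-\Delta\varphi=\rho'-\la g\ra$ with $\rho'\in\cP$. Then, with $M,\Phi,U,S$ taken at $(\rho,\beta)$,
\begin{multline}\label{free}
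\frac1\beta H(g|M)+\frac12\|\nabla\varphi-\nabla\Phi\|_2^2\\
=\Big(K(g)+\frac12\|\nabla\varphi\|_2^2-U\Big)+\frac1\beta\big(H(g)-S\big)-\int\Phi\,(\rho'-\rho).
\end{multline}
\item[(c)] One has $\partial_\beta S=-\beta\,\partial_\beta U\ge\frac{dm_0}{2\beta}$, and these derivatives are bounded on $\cP\times J$. The maps $U(\rho,\cdot)$ and $S(\rho,\cdot)$ are bijections from $(0,\infty)$ onto $(0,\infty)$ and $\RR$, respectively.
\end{itemize}
\end{lemma}

\begin{proof}
A solution is obtained by minimizing $\int(\frac12|\nabla\Phi|^2+\beta^{-1}e^{\beta\Phi}-\rho\Phi)$ over $H^1$. By density, the equation may be tested with any function in $H^1\cap L^\infty$. Testing the difference of two equations with $\arctan(\Phi_1-\Phi_2)$ proves uniqueness. Put $n=e^{\beta\Phi}$. Testing with truncations of $n^{p-1}$ gives $\|n\|_p\le\|\rho\|_p$. Hence $\Phi$ is bounded in $W^{2,p}$ up to a constant, and the constant is controlled by $\int n=m_0$. Since $W^{2,p}$ embeds compactly in $H^1\cap C(\overline\Omega)$, uniqueness gives the continuity in (a).

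By the implicit function theorem, $\psi=\partial_\beta\Phi$ exists and solves
\[
-\Delta\psi+\beta n\psi=-n\Phi .
\]
The maximum principle gives $|\psi|\le\|\Phi\|_\infty/\beta$. Thus $\Delta\psi$ and $\nabla\psi$ are bounded, which completes (a).

For (b), expand the left side using
\[
\log M=\beta\Phi-\beta\frac{|v|^2}2+\frac d2\log\frac\beta{2\pi},\qquad\int\nabla\varphi\cdot\nabla\Phi=\int\Phi\,(\rho'-\la g\ra).
\]
The terms $\int\Phi\la g\ra$ cancel. So the two sides of \eqref{free} differ by a quantity that depends only on $(\rho,\beta)$. Both sides vanish for $(g,\varphi,\rho')=(M,\Phi,\rho)$.

For (c), use $\Phi=\Delta\psi/n-\beta\psi$ to get
\[
\partial_\beta U=-\frac{dm_0}{2\beta^2}-\int\Phi\,\Delta\psi=-\frac{dm_0}{2\beta^2}-\int\frac{|\Delta\psi|^2}n-\beta\int|\nabla\psi|^2 .
\]
By \eqref{free}, the function $\beta'\mapsto U(\rho,\beta')+\beta^{-1}S(\rho,\beta')$ is minimal at $\beta'=\beta$. This gives $\partial_\beta S=-\beta\partial_\beta U$, and hence the range of $S$. Finally, take $g=\rho\,(\beta/2\pi)^{d/2}e^{-\beta|v|^2/2}$, $\varphi=0$ and $\rho'=\rho$ in \eqref{free}. We find
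\[
\frac12\|\nabla\Phi\|_2^2\le\frac1\beta\int(\rho\log\rho-n\log n)\le\frac C\beta,
\]
so $U\to0$ as $\beta\to\infty$. Clearly $U\to\infty$ as $\beta\to0$.
\end{proof}

\subsection{Rigidity of rough local Maxwellians}

For smooth local Maxwellians, one identifies powers of $v$ in the equation for $\log g$ and applies Korn's inequality \cite{BGNS,De}. Here $\log g$ is not known to be locally integrable, and only bounded functions of it solve the equation. Write $I=(0,1)$ and $\cT=\partial_\tau+v\cdot\nabla_x+\nabla\phi\cdot\nabla_v$.

\begin{lemma}\label{lem-rigid}
Let $\rho\in\cP$, $\phi\in L^\infty(I;H^1)$, and $g\ge0$ on $I\times\Omega\times\RR^d$. Assume that, for almost every $\tau$, $g(\tau)$ has mass $m_0$ and $-\Delta\phi=\rho-\la g\ra$. Assume that $g(\tau,x,\cdot)$ is zero or a Maxwellian for almost every $(\tau,x)$, and that
\begin{equation}\label{renorm}
\int\Gamma(g)\,\cT\zeta=0
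\end{equation}
for all $\Gamma\in\cG$ and all admissible $\zeta$ supported in $\tau\in I$. Then there are constants $\beta>0$ and $u\in\RR^d$ such that
\[
g=M[\rho,\beta,u],\qquad\nabla\phi=\nabla\Phi[\rho,\beta],\qquad u\cdot\nabla\phi=0 .
\]
If $\Omega$ has a boundary, then $u=0$.
\end{lemma}

\begin{proof}
Identity \eqref{renorm} is stable under bounded pointwise limits of $\Gamma$, so it holds for every bounded Borel $\Gamma$. The function $\mathbf 1_{g>0}$ does not depend on $v$, so \eqref{renorm} shows that its derivatives in $\tau$ and $x$ vanish. As $m_0>0$, it equals $1$. Therefore
\[
\log g=a+b\cdot v-\tfrac12c|v|^2,
\]
where $a$, $b$ and $c>0$ are finite measurable functions of $(\tau,x)$.

Let $\Psi(s,v)$ and $\nabla_v\Psi$ be continuous, and bounded for bounded $v$. Replace $\zeta$ by $\psi(v)\zeta$ in \eqref{renorm}, and approximate $\Psi$ by step functions of $s$. We obtain
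\begin{equation}\label{Psi}
\int\Psi(\log g,v)\,\cT\zeta+\zeta\,\nabla\phi\cdot(\nabla_v\Psi)(\log g,v)=0,
\end{equation}
provided that $\Psi$ is radial in $v$ or $\zeta$ vanishes near $\partial\Omega$. In Steps 1 and 2, $\Gamma=\arctan$, and $\psi_0\ge0$ is a nonzero radial function in $C_c^\infty(\RR^d)$. All limits there follow from dominated convergence.

\emph{Step 1: $c$ is constant.} Take $\Psi=\Gamma(s/\Lambda^2)$ and the admissible test function $\zeta(\tau,x,v/\Lambda)$. With $v=\Lambda w$,
\[
\int\Gamma\Big(\frac a{\Lambda^2}+\frac{b\cdot w}\Lambda-\frac{c|w|^2}2\Big)\Big(\partial_\tau\zeta+\Lambda w\cdot\nabla_x\zeta+\frac1\Lambda\nabla\phi\cdot\nabla_w\zeta\Big)=0 .
\]
Choose $\zeta=\alpha(\tau,x)w_i\psi_0(w)$ with $\alpha\in C_c^\infty(I\times\Omega)$, divide by $\Lambda$ and let $\Lambda\to\infty$. This gives
\[
\partial_{x_i}\int\Gamma(-c|w|^2/2)\,|w|^2\psi_0\,dw=0 .
\]
The integral is strictly monotone in $c$, so $c=c(\tau)$. Next choose $\zeta=\alpha(\tau)\psi_0(w)$ and let $\Lambda\to\infty$ without dividing. Then $\int\Gamma(-c(\tau)|w|^2/2)\psi_0\,dw$ is independent of $\tau$, and so is $c$.

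\emph{Step 2: $b$ is constant.} We may now take $\Psi=\Gamma((s+c|v|^2/2)/\Lambda)$. The same change of variables gives
\begin{multline}\label{step2}
\int\Gamma\Big(\frac a\Lambda+b\cdot w\Big)\Big(\partial_\tau\zeta+\Lambda w\cdot\nabla_x\zeta+\frac1\Lambda\nabla\phi\cdot\nabla_w\zeta\Big)\\
+c\int\Gamma'\Big(\frac a\Lambda+b\cdot w\Big)(w\cdot\nabla\phi)\,\zeta=0 .
\end{multline}
Divide by $\Lambda$ and pass to the limit. For almost every $\tau$, and for all admissible $\zeta(x,w)$,
\begin{equation}\label{step2b}
\iint\Gamma(b\cdot w)\,w\cdot\nabla_x\zeta\,dxdw=0 .
\end{equation}
Fix such a $\tau$ and a ball in $\Omega$. For almost every $w$, the function $b\cdot w$ is constant on almost every chord parallel to $w$. By Fubini's theorem,
\[
(b(x)-b(y))\cdot(x-y)=0\qquad\text{for almost all $x,y$ in the ball.}
\]
Write this for $d+1$ generic affinely independent points $y_0,\dots,y_d$, and subtract. Each $b(x)\cdot(y_i-y_0)$ is then affine in $x$. So $b$ is affine, and its linear part is antisymmetric. By connectedness, one such formula holds on all of $\Omega$.

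If $\Omega$ has a boundary with normal $\nu$, take $\zeta=\alpha(x)\psi_0(w)$ in \eqref{step2b} and integrate by parts. We get $\nu\cdot\int\Gamma(b\cdot w)\,w\,\psi_0\,dw=0$ on $\partial\Omega$. This integral is a positive multiple of $b$. Hence $b$ is tangent to $\partial\Omega$, and $b=0$.

On the torus, periodicity forces $b=b(\tau)$. Take $\zeta=\alpha(\tau)\psi(w)$ in \eqref{step2}, with any $\psi\in C_c^\infty$, and let $\Lambda\to\infty$. The last term disappears because $\int\nabla\phi\,dx=0$. Thus $\Gamma(b(\tau)\cdot w)$ does not depend on $\tau$, and $b$ is constant.

\emph{Step 3: the density.} For $\Gamma\in C^1$ bounded with bounded derivative, use $\Psi=\Gamma(s+c|v|^2/2-b\cdot v)$ and interior test functions in \eqref{Psi}. Separating the powers of $v$, we find
\begin{equation}\label{step3}
\nabla_x\Gamma(a)=c\,\Gamma'(a)\nabla\phi,\qquad\partial_\tau\Gamma(a)=-\Gamma'(a)\,b\cdot\nabla\phi .
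\end{equation}
Let $\Gamma_k$ be smooth truncations of the identity with $|\Gamma_k'|\le1$. For almost every $\tau$, $\nabla\Gamma_k(a)$ is bounded in $L^2$, and $\Gamma_k(a)$ converges almost everywhere to the finite function $a$. Poincar\'e's inequality then gives $a\in H^1$ and $\nabla a=c\nabla\phi$. After adding a function of $\tau$ to $\phi$, we have $\la g\ra=e^{c\phi}$. By the uniqueness in Lemma \ref{lem-eq}, $\phi=\Phi[\rho,c]$. In particular $a$ is independent of $\tau$, and \eqref{step3} yields $b\cdot\nabla\phi=0$. Take $\beta=c$ and $u=b/c$.
\end{proof}

\subsection{Bounds on the collision term}

The form of $Q$ enters the proofs of our theorems only through the next lemma.

\begin{lemma}\label{lem-Q}
There is a kernel $B_0$, positive almost everywhere, such that
\begin{equation}\label{Q1}
D(f)\ge\iiint B_0\Big(\sqrt{f'f'_*}-\sqrt{ff_*}\Big)^2d\sigma dv_*dv .
\end{equation}
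If $\Gamma\in\cG$ and $\psi$ is supported in $|v|\le R$, then
\begin{equation}\label{Q2}
|\la\Gamma'(f)Q(f)\psi\ra|\le C_{\Gamma,R}\|\psi\|_{C^1}\Big(D(f)+\sqrt{D(f)\,\la(1+|v|^2)f\ra}\Big).
\end{equation}
\end{lemma}

\begin{proof}
For the Boltzmann operator, \eqref{Q1} holds with $B_0=B$, because $(r-s)\log(r/s)\ge4(\sqrt r-\sqrt s)^2$. Apply
\[
|r-s|\le(\sqrt r-\sqrt s)^2+2\sqrt s\,|\sqrt r-\sqrt s|
\]
with $r=f'f'_*$ and $s=ff_*$. Since $f\Gamma'(f)^2$ is bounded, \eqref{Q2} follows from the Cauchy-Schwarz inequality and \eqref{kernel}.

For the Landau operator, view $F=\sqrt{ff_*}$ as a function of $v+v_*$ and $z=v-v_*$. Then $D(f)=8\iint a(z)\nabla_zF\cdot\nabla_zF$. Poincar\'e's inequality on the spheres $|z|=\mathrm{const}$ gives \eqref{Q1} with $B_0=c|z|^{-3}$. Next, write $Q=\nabla\cdot J$ with $J=\bar a\nabla f-\bar bf$, where
\[
\bar a=a*f,\qquad|\bar b|\le2|z|^{-2}*f,\qquad\nabla\cdot\bar b=-8\pi f .
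\]
For any field $Y(v)$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
\la J\cdot Y\ra^2\le2D(f)\,\la f\,\bar aY\cdot Y\ra .
\end{equation}
Assume $\|\psi\|_{C^1}\le1$. Put $\lambda(s)=s\Gamma''(s)^2$ and $\Theta(s)=\int_0^sr\lambda(r)\,dr$, which are bounded, and let $X=\la\psi^2\lambda(f)\,\bar a\nabla f\cdot\nabla f\ra$. Then
\[
X=\la\psi^2\lambda(f)J\cdot\nabla f\ra+\la\Theta(f)(8\pi f\psi^2-\bar b\cdot\nabla\psi^2)\ra\le C\sqrt{D(f)X}+C\la f\ra .
\]
Hence $X\le C(D(f)+\la f\ra)$. Now \eqref{Q2} follows from \eqref{CS} with $Y=\nabla(\Gamma'(f)\psi)$.
\end{proof}

\subsection{Compactness on the electron time scale}

We use the following two known results.

\emph{Velocity averaging} \cite{PS}. Suppose that $w_k$ is bounded in $L^\infty$ and that $(\partial_\tau+v\cdot\nabla_x)w_k=\mu_k+\nabla_v\cdot\mu_k'$, with $\mu_k,\mu_k'$ locally bounded sequences of measures. Then $\la w_k\psi\ra$ is relatively compact in $L^1_{loc}$ for each $\psi\in C_c^\infty(\RR^d)$. This follows from \cite{PS} because measures embed compactly in $W^{-1,q}_{loc}$ for $q>1$ close to $1$.

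\emph{Smoothing by the gain term} \cite{BDe,Lions}. If $d\sigma$ is normalized and $Q^+(h)=\iint h'h'_*\,d\sigma dv_*$, then
\begin{equation}\label{gain}
\|Q^+(h)\|_{\dot H^{(d-1)/2}}\le C\|(1+|v|)h\|_2^2 .
\end{equation}
The idea of deducing strong convergence from such smoothing is due to Lions \cite{Lions}.

\begin{proposition}\label{prop-window}
Take a sequence of solutions with parameters $\eps_k\to0$ and $\eta_k>0$, and times $t_k\ge0$. For $\tau\in I$, let $g_k,\phi_k,\rho_k$ be the values of $f_-,\phi,\rho$ at time $t_k+\eps_k\tau$. Assume that
\begin{equation}\label{small}
(1+\eta_k^2)\int_I\int_\Omega D(g_k)\to0 .
\end{equation}
Then there are $\rho\in\cP$ and $(\beta,u)\in\cK$, with $u\cdot\nabla\Phi[\rho,\beta]=0$, such that along a subsequence $\rho_k(\tau)\to\rho$ in $\cP$ uniformly in $\tau$, and
\[
g_k\to M[\rho,\beta,u]\ \text{ in }L^1(I\times\Omega\times\RR^d),\qquad\nabla\phi_k\to\nabla\Phi[\rho,\beta]\ \text{ in }L^1(I\times\Omega).
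\]
\end{proposition}

\begin{proof}
We pass to subsequences without comment. The convergence of $\rho_k$ to a limit independent of $\tau$ follows from \eqref{mass}. The bounds on energy and entropy make $g_k$ uniformly integrable and tight. For $\Gamma\in\cG$,
\begin{equation}\label{fast}
(\partial_\tau+v\cdot\nabla_x+\nabla\phi_k\cdot\nabla_v)\Gamma(g_k)=\eta_k\Gamma'(g_k)Q(g_k).
\end{equation}
By \eqref{Q2} and \eqref{small}, the right side tends to zero against test functions that are bounded in $C^0_{\tau,x}C^1_v$ and supported in a fixed ball in $v$, uniformly over such functions. Since $\nabla\phi_k$ is bounded in $L^2$, the averaging lemma applies to $\Gamma(g_k)$.

Put $h_k=e^{-|v|^2}\sqrt{g_k}$. For each $\gamma>0$ there is $\Gamma\in\cG$ with $|\sqrt s-\Gamma(s)|\le\gamma(1+s)$. Hence $\la h_k\psi\ra$ is relatively compact in $L^1(I\times\Omega)$ for every bounded smooth $\psi$. So we may assume that $m_k=\la h_k\ra$ converges to some $m$ in $L^1$. If $\varrho_r$ is a mollifier in $v$, we may also assume that $\varrho_r*h_k$ converges in $L^1_{loc}$ for each $r=1,\frac12,\frac13,\dots$

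By \eqref{Q1} and \eqref{small}, $h_k'h_{k*}'-h_kh_{k*}$ tends to zero locally in measure. It is dominated by $e^{-|v|^2-|v_*|^2}(g_k+g_{k*}+g_k'+g_{k*}')$, which is uniformly integrable and tight. It therefore tends to zero in $L^1$. Integrating in $(v_*,\sigma)$, we get
\[
m_kh_k-Q^+(h_k)\to0\quad\text{in }L^1(I\times\Omega\times\RR^d).
\]
By \eqref{gain}, $Q^+(h_k)$ is bounded in $L^1_{\tau,x}\dot H^{(d-1)/2}_v$. Consequently
\[
\limsup_{k\to\infty}\|m_k(h_k-\varrho_r*h_k)\|_{L^1(I\times\Omega\times\{|v|\le R\})}\le C_R\,r^{1/2}.
\]
Thus $m_kh_k$ converges locally in measure, and so does $h_k$ on the set $\{m>0\}$. On the set $\{m=0\}$, $h_k\to0$ in $L^1$. By Vitali's theorem, $g_k$ converges in $L^1$ to some $g$, and $g'g'_*=gg_*$ almost everywhere. A nonnegative solution of this functional equation with finite mass and energy is zero or a Maxwellian \cite{BGP}.

The map from the right side of the Poisson equation to $\nabla\phi$ is bounded on $L^1$ and compact from $L^p$ to $L^2$. Hence $\nabla\phi_k\to\nabla\phi$ in $L^1$, where $\phi\in L^\infty(I;H^1)$ and $-\Delta\phi=\rho-\la g\ra$. Passing to the limit in \eqref{fast} gives \eqref{renorm}, and Lemma \ref{lem-rigid} applies. Finally, $K(g)\le A$ and $H(g)\le A$ by lower semicontinuity. Since $H(M[\rho,\beta,u])=H(M[\rho,\beta])$, these bounds give $(\beta,u)\in\cK$.
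\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-MB}]
Divide $(0,\infty)$ into the intervals $I_l=(l\eps,(l+1)\eps)$. On $I_l$, let $(\beta_\eps,u_\eps)$ be a minimizer over $\cK$ of $\int_{I_l}\dd(t;\beta,u)\,dt$. Given $\gamma>0$, there is $\mu>0$ such that, for any solution with $\eps\le\mu$,
\[
\frac{1+\eta^2}\eps\int_{I_l}\int_\Omega D(f_-)\le\mu\quad\Longrightarrow\quad\frac1\eps\int_{I_l}\dd(t;\beta_\eps,u_\eps)\,dt\le\gamma .
\]
Otherwise a sequence of counterexamples would contradict Proposition \ref{prop-window} and Lemma \ref{lem-eq}(a). By \eqref{diss}, the intervals on which the premise fails have total length at most
\[
\frac{1+\eta^2}\mu\cdot\frac{C\eps}\eta=\frac{C\kappa}\mu .
\]
The function $\dd$ is bounded by a constant, and the two intervals containing $t_1$ and $t_2$ have total length at most $2\eps\le\kappa$. Summing over $l$ proves the theorem.
\end{proof}

\section{The limit problem for the ions}

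\subsection{Bound on the ion density and energy balance}

The $L^2$ bound below is due to Wang \cite{Wang} for the Vlasov-Poisson system in the whole space and on the torus, and to Wu \cite{Wu} in bounded domains. We include a proof adapted to our field. It rests on Serre's inequality \cite{Serre}: if $\Sigma$ is an integrable, compactly supported field of nonnegative symmetric matrices on $\RR^4$ whose divergence is a finite measure, then
\begin{equation}\label{serre}
\int(\det\Sigma)^{1/3}\le C\|\mathrm{Div}\,\Sigma\|_{\mathcal M}^{4/3}.
\end{equation}

\begin{lemma}\label{lem-L2}
Let $f$ solve \eqref{ion} on $[0,T]$ against admissible test functions, with mass $m_0$, $0\le f\le A$ and $K(f)\le A$. Put $\rho=\la f\ra$ and $j=\la vf\ra$, and suppose that $-\Delta\phi=\rho-n$ with $n$ bounded. Then
\begin{equation}\label{L2}
\int_0^T\big(\|\rho\|_2^2+\|\nabla\phi\|_6^2\big)\,dt\le C,\qquad K(f(t))-K(f(0))=-\int_0^t\!\!\int j\cdot\nabla\phi .
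\end{equation}
In particular $|K(f(t))-K(f(0))|\le C\sqrt t$. The constant depends only on $\Omega$, $m_0$, $A$ and upper bounds for $T$ and $\|n\|_\infty$.
\end{lemma}

\begin{proof}
Elliptic regularity gives $\|\nabla\phi\|_6\le C(1+\|\rho\|_2)$. By \eqref{interp}, $\la|v|f\ra$ is bounded in $L^{6/5}$. So, once $\rho\in L^2_{t,x}$ is known, the energy identity follows by testing with $\chi_R|v|^2/2$ and letting $R\to\infty$. For $d=2$ the bound on $\rho$ is contained in \eqref{interp}.

Let $d=3$. Then $\nabla\phi$ is bounded in $W^{1,5/3}\subset L^{15/4}$, and hence $\int\rho|\nabla\phi|\,dx\le C$. Set
\[
\Sigma=\la(1,v)\otimes(1,v)\,\chi_Rf\ra,\qquad\rho_R=\la\chi_Rf\ra .
\]
If $\Theta$ is the covariance matrix of $\chi_Rf/\rho_R$, then $\det\Sigma=\rho_R^4\det\Theta$. By Chebyshev's inequality, half of the mass of $\chi_Rf$ lies in an ellipsoid of volume $C\sqrt{\det\Theta}$. Hence $\rho_R\le CA\sqrt{\det\Theta}$, and $(\det\Sigma)^{1/3}\ge c\rho_R^2$.

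We next bound the divergence of $\Sigma$, extended by zero outside $(0,T)\times\Omega$. For $\zeta\in C^1$ with compact support in $v$, put
\[
\cL(\zeta)=\int_0^T\!\!\iint f\,(\partial_t+v\cdot\nabla_x-\nabla\phi\cdot\nabla_v)\zeta-\Big[\iint f\zeta\Big]_0^T .
\]
This vanishes if $\zeta$ is invariant under the reflection at $\partial\Omega$. For a $C^1$ field $\xi=(\xi_0,\xi')$ of $(t,x)$, we have
\[
\Big|\int\Sigma:\nabla_{t,x}\xi\Big|\le\big|\cL\big(\chi_R(\xi_0+\xi'\cdot v)\big)\big|+C\|\xi\|_\infty .
\]
On the torus the first term on the right is zero. Otherwise, let $\ell(x)$ be the distance to $\partial\Omega$, and let $\nu$ be a smooth field equal to $-\nabla\ell$ near $\partial\Omega$. That term is then $|\cL(\alpha\chi_R\,\nu\cdot v)|$ with $\alpha=\xi'\cdot\nu$. Multiplying the test function by $\chi(\ell/r)$, with $\chi$ a nonincreasing cutoff equal to $1$ near $0$, does not change $\cL$. Therefore
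\[
\cL(\alpha\chi_R\,\nu\cdot v)=\lim_{r\to0}\frac1r\int_0^T\!\!\iint\alpha\,\chi_Rf\,(\nu\cdot v)^2\,|\chi'(\ell/r)| .
\]
This is a positive functional of $\alpha$. It is thus bounded by $\|\alpha\|_\infty\,\cL(\chi_R\,\nu\cdot v)\le C\|\alpha\|_\infty$.

So $\|\mathrm{Div}\,\Sigma\|_{\mathcal M}\le C$ uniformly in $R$. On the torus we multiply the periodic extension of $\Sigma$ by a fixed cutoff in $x$, at the cost of $C\|\Sigma\|_1$. Inequality \eqref{serre} and monotone convergence finish the proof.
\end{proof}

\subsection{Identification of the temperature}

For $\rho\in\cP$, let $\beta_*(\rho)$ solve $S(\rho,\beta_*)=H_*$, and set
\[
\Phi_*[\rho]=\Phi[\rho,\beta_*(\rho)],\qquad\cU(\rho)=U(\rho,\beta_*(\rho)).
\]
The constraint $S=H_*$ is the conservation law found in \cite[Proposition 3.4]{BGNS} for the reduced problem. By Lemma \ref{lem-eq}, $\beta_*$ and $\cU$ are continuous on $\cP$, and $\beta_*$ takes its values in a compact subset of $(0,\infty)$. Applying \eqref{free} with $g=M[\rho',\beta_*(\rho')]$ gives the convexity inequality
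\begin{equation}\label{convex}
\cU(\rho')-\cU(\rho)\ge\int\Phi_*[\rho]\,(\rho'-\rho).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-limit}]
\emph{Step 1: the limit equation.} By \eqref{ion}, the functions $t\mapsto\iint f_+^\eps\zeta$ are uniformly Lipschitz for each $\zeta\in C_c^1(\Omega\times\RR^d)$. Along a subsequence, therefore, $f_+^\eps(t)\rightharpoonup f(t)$ and $\rho^\eps(t)\to\rho(t)$ in $\cP$, locally uniformly in $t$. We may also assume that $\nabla\phi^\eps\rightharpoonup\nabla\phi$ weakly-$*$ in $L^\infty_tL^2_x$. By Theorem \ref{thm-MB} and Lemma \ref{lem-eq}(a),
\begin{equation}\label{close}
\|f_-^\eps-M[\rho,\beta_\eps,u_\eps]\|_1+\|\nabla\phi^\eps-\nabla\Phi[\rho,\beta_\eps]\|_1\to0
\end{equation}
in $L^1_{loc}([0,\infty))$ and, after a further extraction, for almost every $t$.

For admissible $\zeta$, the averages $\la f_+^\eps\nabla_v\zeta\ra$ are bounded, and they converge weakly in $L^2_x$ uniformly in $t$. The fields $\nabla\Phi[\rho,\beta_\eps]$ lie in a fixed compact subset of $L^2_x$. With \eqref{close}, this allows us to pass to the limit in the force term. Thus $(f,\phi)$ solves \eqref{ion} with datum $f_0$. Moreover $-\Delta\phi=\rho-n$, where $n$ is a weak limit of the bounded functions $\exp(\beta_\eps\Phi[\rho,\beta_\eps])$. So Lemma \ref{lem-L2} applies.

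Recall that $\beta(t)=\beta_*(\rho(t))$, and write $\Phi_*(t)=\Phi_*[\rho(t)]$. Define
\[
e(t)=\limsup_{\eps\to0}|\beta_\eps(t)-\beta(t)|,\qquad G(t)=\cE_0-K(f(t))-\cU(\rho(t)).
\]
The function $e$ is bounded, $G$ is continuous, and $G(0)=0$. By \eqref{close}, Lemma \ref{lem-eq}(a) and Fatou's lemma,
\begin{equation}\label{field}
\|\nabla\phi(t)-\nabla\Phi_*(t)\|_\infty\le Ce(t)\qquad\text{for almost every }t .
\end{equation}

\emph{Step 2: two bounds on the temperature.} Fix $t>0$ at which \eqref{close}, \eqref{ineq} and the bound in \eqref{gap} hold along the sequence. Let $(\beta',u')$ be any limit point of $(\beta_\eps(t),u_\eps(t))$. The entropy and each part of the energy are lower semicontinuous, so
\begin{equation}\label{two}
S(\rho,\beta')-S(\rho,\beta)\le\delta,\qquad U(\rho,\beta')-U(\rho,\beta)+\frac{m_0}2|u'|^2\le G(t).
\end{equation}
By Lemma \ref{lem-eq}(c), the first inequality gives $\beta'-\beta\le C\delta$. The second gives $\beta-\beta'\le CG_+$, and then $|u'|^2\le C(\delta+G_+)$. Hence
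\begin{equation}\label{eG}
e(t)+\limsup_{\eps\to0}|u_\eps(t)|^2\le C\big(\delta+G_+(t)\big).
\end{equation}

\emph{Step 3: the work done on the ions.} By \eqref{L2}, $\Phi_*\in L^2(0,T;W^{1,6})$. Since $j$ is bounded in $L^{6/5}$, identity \eqref{mass} extends to $\alpha\in W^{1,6}$. So \eqref{convex} yields, for almost every $s$ and all $h>0$,
\[
\frac{\cU(\rho(s+h))-\cU(\rho(s))}h\ge\int\nabla\Phi_*(s)\cdot\Big(\frac1h\int_s^{s+h}j\Big)dx .
\]
Integrate over $s\in(0,t)$ and let $h\to0$. The averages of $j$ converge in $L^2_tL^{6/5}_x$, and $\cU(\rho(\cdot))$ is continuous. Therefore
\[
\cU(\rho(t))-\cU(\rho_0)\ge\int_0^t\!\!\int j\cdot\nabla\Phi_* .
\]
Adding the energy identity in \eqref{L2} and using \eqref{field}, we obtain
\begin{equation}\label{Ge}
G(t)\le\int_0^t\!\!\int j\cdot(\nabla\phi-\nabla\Phi_*)\le C\int_0^te(s)\,ds .
\end{equation}
Gronwall's lemma, applied to \eqref{eG} and \eqref{Ge}, proves (i).

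\emph{Step 4: the case $\delta=0$.} Now $e=0$ almost everywhere, so $\nabla\phi=\nabla\Phi_*$ and $G\le0$. As $\beta'=\beta$ in \eqref{two}, we also have $G\ge0$. Thus $G\equiv0$, and $(f,\beta)$ solves \eqref{reduced}.

Apply \eqref{free} to $(f_-^\eps,\phi^\eps,\rho^\eps)$ at the point $(\rho(t),\beta(t))$, and use \eqref{ineq} and $G=0$. This gives
\begin{multline*}
\frac1\beta H(f_-^\eps|M[\rho,\beta])+\frac12\|\nabla\phi^\eps-\nabla\Phi_*\|_2^2+K(f_+^\eps)-K(f)\\
\le\cE^\eps(0)-\cE_0+\frac1\beta\big(H(f_-^\eps)-H_*\big)-\int\Phi_*\,(\rho^\eps-\rho).
\end{multline*}
The functions $\Phi_*(t)$ lie in a compact subset of $C(\overline\Omega)$. With \eqref{gap}, this shows that the right side is at most $o(1)$, uniformly for almost all $t\in[t_\eps,T]$. On the other hand, $K(f_+^\eps)\ge K(\chi_Rf_+^\eps)\to K(\chi_Rf)$ uniformly on $[0,T]$. By Dini's theorem, $K(\chi_Rf)\to K(f)$ uniformly as $R\to\infty$. So $K(f_+^\eps)-K(f)\ge-o(1)$ uniformly, and (ii) follows.
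\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-layer}]
Apply Theorem \ref{thm-MB} on $(0,t_\eps)$. Since $\kappa/t_\eps\to0$, there are times $s_\eps\in(0,t_\eps)$ at which $\dd\to0$. By \eqref{mass}, $\rho^\eps(s_\eps)\to\rho_0$ in $\cP$. Along any subsequence on which $(\beta_\eps,u_\eps)(s_\eps)\to(\beta',u')$, we have
\[
f_-^\eps(s_\eps)\to M[\rho_0,\beta',u']\ \text{ in }L^1,\qquad u'\cdot\nabla\Phi[\rho_0,\beta']=0 .
\]
The second relation implies $u'\cdot\nabla\rho_0=0$, so $u'=0$ in both geometries.

By \eqref{decay} and dominated convergence, the kinetic energy and entropy of $f_-^\eps(s_\eps)$ converge to those of $M[\rho_0,\beta']$. Also $\la f_-^\eps\ra$ is bounded on $[0,t_\eps]$. Hence $\nabla\phi^\eps(s_\eps)$ is bounded in $W^{1,p}$ and converges in $L^2$, and Lemma \ref{lem-L2} gives $K(f_+^\eps(s_\eps))\to K(f_0)$. Conservation of energy now reads $K(f_0)+U(\rho_0,\beta')=\cE_0$, so $\beta'=\beta_0$. Thus $H(f_-^\eps(s_\eps))\to H_*$, and \eqref{gap} follows from the monotonicity of the entropy.
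\end{proof}

\subsection{Velocity support and uniqueness}

The first part of the proof is a version for weak solutions of the support estimate in \cite{Wu}. The second part adapts Loeper's argument \cite{Loeper} to a variable temperature.

\begin{proof}[Proof of Theorem \ref{thm-unique}]
Work on $[0,T]$, where Lemma \ref{lem-L2} applies to $f$ with $\phi=\Phi[\rho,\beta]$. Let $f_0$ vanish for $|v|\ge P_0\ge1$. For a large constant $C_1$, define $P$ by
\[
P'=C_1(1+\|\rho\|_2)P,\qquad P(0)=P_0 .
\]
It is bounded by \eqref{L2}. Let $\omega$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put $y(t)=\iint\omega(|v|-P(t))f$.

Split $\rho=\rho_1+\rho_2$, where $\rho_1$ comes from $|v|\le P+1$. The standard bound on the Green function gives
\[
|\nabla\phi|\le C+E_1+E_2,\qquad E_i(x)=C\int_\Omega\frac{\rho_i(x')}{|x-x'|^{d-1}}\,dx' .
\]
We have $\|\rho_1\|_\infty\le CP^d$. Also $E_1\le C\|\rho_1\|_2^{2/3}\|\rho_1\|_\infty^{1/3}$ if $d=3$, and $E_1\le C\|\rho_1\|_2^{1/2}\|\rho_1\|_\infty^{1/2}$ if $d=2$. So $C+E_1\le P'$ when $C_1$ is large, while $\|E_2\|_1\le Cy$. Test the equation with the radial function $1-\omega(|v|-P(t))$, regularized in time, and use the conservation of mass. We get
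\[
y'\le\iint\omega'(|v|-P)\,(|\nabla\phi|-P')f\le CP^d\|E_2\|_1\le Cy .
\]
Since $y(0)=0$, $f$ vanishes for $|v|>P(t)+1$.

Now let $(f_1,\beta_1)$ and $(f_2,\beta_2)$ be two solutions on the torus, with densities $\rho_1,\rho_2$. These densities are bounded. So the fields are log-Lipschitz, and each $f_i$ is transported by its flow $(X_i,V_i)$. Let
\[
Y=\iint\big(|X_1-X_2|^2+|V_1-V_2|^2\big)f_0 .
\]
Loeper's estimate $\|\rho_1-\rho_2\|_{\dot H^{-1}}\le\max_i\|\rho_i\|_\infty^{1/2}W_2(\rho_1,\rho_2)$ and the monotonicity of the exponential give
\[
\|\nabla\Phi[\rho_1,\beta_2]-\nabla\Phi[\rho_2,\beta_2]\|_2\le\|\rho_1-\rho_2\|_{\dot H^{-1}}\le C\sqrt Y .
\]
Since also $|K(f_1)-K(f_2)|\le C\sqrt Y$, the energy constraint yields
\[
|U(\rho_1,\beta_1)-U(\rho_1,\beta_2)|\le C\sqrt Y .
\]
By Lemma \ref{lem-eq}, $|\beta_1-\beta_2|\le C\sqrt Y$, and the two fields differ by at most $C\sqrt Y$ in $L^2$. The log-Lipschitz bound and Jensen's inequality then give $Y'\le CY(1+|\log Y|)$. Hence $Y=0$.
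\end{proof}

\subsection{Two examples}\label{sec-ex}

Take $B\equiv1$, and let $f_+$ be radial in $v$ and independent of $(t,x)$. Let $F(s,v)$ be a radial solution of the homogeneous Boltzmann equation with the same density. Such solutions conserve energy, satisfy the H-theorem, and obey $\|F(s)-\tilde F(s)\|_1\le e^{Cs}\|F(0)-\tilde F(0)\|_1$; see \cite{Ark}. Then $f_-=F(\eta t/\eps,v)$, $f_+$ and $\phi=0$ form a solution in either geometry.

\emph{The condition $\eps/\eta\to0$ is necessary.} If $\eta/\eps$ stays bounded and $F(0)$ is not Maxwellian, then $f_-$ stays away from all Maxwellians on a fixed time interval.

\emph{The bound in Theorem \ref{thm-limit}(i) has the right order.} Assume $\kappa\to0$, and let $\mu=M[\rho_0,1]$. Let $h(v)\ge0$ be radial, bounded and compactly supported, with the same density as $\mu$. Choose
\[
F(0)=(1-R^{-2})\mu+R^{-2-d}h(v/R),\qquad R=e^{(\eta/\eps)^2}.
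\]
The stability estimate gives $f_-^\eps\to\mu$ in $L^1$ on bounded time intervals, so $\beta_\eps\to1$ locally in measure. However $\beta(t)\equiv\beta_0$, where
\[
\frac{dm_0}{2\beta_0}=\frac{dm_0}2+K(h).
\]
By convexity, $\limsup H(f_-^\eps(0))\le H(\mu)$. So \eqref{gap} holds with $\delta=\frac{dm_0}2\log(1/\beta_0)$, which is comparable to $1-\beta_0$ when $K(h)$ is small. Here the energy is conserved for each $\eps$, and yet the energy relation in \eqref{reduced} fails in the limit.

\section{Conclusion}\label{sec-concl}

We close with what has been settled and what has not.

\begin{itemize}
\item The Maxwell-Boltzmann relation needs no hypothesis beyond bounded energy and entropy. For electrons that start at equilibrium, the same is true of the full approximation, including the law for the temperature, on arbitrary time intervals.

\item For a fixed electron datum away from equilibrium, we obtain the temperature only up to $O(\delta)$, unless the initial layer is controlled as in Corollary \ref{cor-layer}. We have not been able to remove this restriction. On the electron time scale, it amounts to asking whether a large solution relaxes to the Maxwellian that carries all of its initial energy. To our knowledge, only conditional answers are available even without a field \cite{DV,HJKLP}. The second example of Section \ref{sec-ex} shows that bounds on energy and entropy alone cannot decide the question.

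\item The condition $\eps/\eta\to0$ is necessary. We expect that $\eps\eta\to0$ is necessary too, since the heat diffusivity of the electrons is formally of order $1/(\eps\eta)$ on the ion time scale. We do not prove this.

\item The constant $C_\gamma$ comes from compactness, so no rate is obtained. Uniqueness for the reduced problem in a general domain with boundary, and collisions between ions and electrons, are also left aside.
\end{itemize}

\end{document}
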